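# Resonances of Dilute N-Sphere Scattering Systems in the Whole Complex Wave-Number Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

The resonances of $N$ hard spheres in three dimensions are the zeros of a KKR-type determinant. We determine how fast this determinant grows and how many zeros it has when the radius $a$ is small compared with the largest center-to-center distance $R$. For any positions of the centers and almost every small radius, the number of resonances with $|k|<r$ is of the exact order $(Rr)^3/\ln^2(R/a)$. For an open class of configurations, which requires no symmetry and includes two spheres, this holds for every small radius. For that class we also find the leading constant and the distribution of the resonances over the whole complex plane, in the mean over the radius. The result tests the conjectured link to the Gutzwiller–Voros zeta function at all complex wave numbers: for two spheres, that function predicts twice the true number of resonances.

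## 1 Introduction

Semiclassical descriptions of scattering systems are usually tested on the resonances closest to the real axis. A description meant for all complex wave numbers must also reproduce the much more numerous resonances that lie deep in the lower half-plane. Here we count these for systems of hard spheres.

Henseler, Wirzba and Guhr [1] expressed the $N$-sphere scattering determinant through the determinant of a characteristic matrix $\mathbf M$, whose zeros give the resonances. They conjectured that, for all complex $k$, $\mathrm{Det}\,\mathbf M$ reduces semiclassically to the Gutzwiller–Voros zeta function plus diffractional corrections. For disks, the limitations of this reduction were studied in Ref. [2]. The determinant was later constructed for general smooth obstacles [3], and its decay on the physical sheet was related to bouncing-ball orbits [4]. For two convex obstacles, the periodic-orbit prediction has been confirmed in strips and logarithmic regions along the real axis [5].

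Much less is known about the total number $n(r)$ of resonances with $|k|<r$. Melrose [6] proved $n(r)\le Cr^3$. Stefanov [7] gave an explicit constant in terms of the circumscribed ball, which does not decrease when the spheres shrink. The general lower bound is of order $r^2$. It is due to Lax and Phillips [8], who counted imaginary resonances by comparison with an inscribed ball. The order three is known for a single ball [7] and for generic star-shaped obstacles [9]. We know of no published bound beyond $r^2$ for several disjoint spheres. For point scatterers $n(r)$ is linear, with a constant governed by a matching problem for the distances [11].

We obtain the order $r^3$ together with its dependence on the geometry. Three ideas are borrowed: self-adjointness and monotonicity at imaginary $k$ [8], averaging of eigenvalues over a parameter [12], and subharmonicity in a complexified parameter [9, 10].

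In Sec. 2 we put the characteristic matrix into a form suited to complex $k$. In Sec. 3 we state the counting laws and compare them with the zeta function. They are proved in Sec. 4. Examples are given in Sec. 5 and conclusions in Sec. 6.

## 2 The Characteristic Matrix

We fix the notation in Sec. 2.1 and estimate the matrix elements in Sec. 2.2.

### 2.1 Definitions and General Concepts

Fix $N\ge2$ distinct centers $\vec c_j$, with distances $R_{ij}$, and use units in which $R=\max R_{ij}=1$. All spheres have radius $a$ and carry Dirichlet conditions. We write

$$\lambda=\ln\frac1a,\qquad \delta=\frac{\ln\lambda}{\lambda},\qquad y(k)=\max(-\mathrm{Im}\,k,\,0).$$

Throughout, $a$ is below a threshold that depends only on the centers. The positive constants $C,c$ depend only on the centers and may change from line to line.

The geometry enters through

$$V=\min\Big\{\sum_jY_j^3:\ Y_j\ge0,\ \ Y_i+Y_j\ge2R_{ij}\Big\},\qquad 2\le V\le N. \tag{1}$$

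We call the configuration **paired** if the centers split into pairs $\{i,i'\}$ such that, with $Y_i=R_{ii'}$,

$$Y_i+Y_j>2R_{ij}\qquad\text{for all } j\ne i'. \tag{2}$$

This is an open condition. By convexity, these $Y_i$ then attain the minimum in (1).

We normalize the spherical Bessel and Hankel functions to the value one at the origin:

$$\hat j_l(x)=\frac{(2l+1)!!\,j_l(x)}{x^{l}},\qquad \hat h_l(x)=\frac{i\,x^{l+1}h^{(1)}_l(x)}{(2l-1)!!}.$$

The factorization of Ref. [1] then reads

$$\det\mathbf S(k)=\frac{\mathrm{Det}\,\mathbf M(-k)}{\mathrm{Det}\,\mathbf M(k)}\prod_l\left(\frac{\hat h_l(-ka)}{\hat h_l(ka)}\right)^{N(2l+1)}. \tag{3}$$

Both $\mathrm{Det}\,\mathbf M(k)$ and $\hat h_l(ka)$ are holomorphic and free of zeros for $\mathrm{Im}\,k\ge0$ [1, 3]. The resonances are the poles of (3) in $\mathrm{Im}\,k<0$, counted with multiplicity. As in Ref. [7], we also use the regularized counting function

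$$\tilde n(r)=3\int_0^r n(t)\,\frac{dt}{t},$$

which equals $n(r)$ when $n(r)$ is proportional to $r^3$.

### 2.2 Matrix Elements and Removal of the Poles

Appendix A shows that

$$|\hat j_l(x)|\le e^{|x|},\qquad|\hat h_l(x)|\le e^{3|x|},\qquad |\hat h_l(x)|\ge e^{-5|x|}\ \ \text{if } l\ge4|x|. \tag{4}$$

For $x>0$, $\hat j_l(ix)$ is increasing, while $\hat h_l(ix)$ is decreasing and at least $e^{-x}$.

Let $\Pi_l$ project $L^2(S^2)$ onto angular momentum $l$, and let $g_k(\vec x)=e^{ik|\vec x|}/4\pi|\vec x|$. For $i\ne j$, let $\mathbf Q^{ij}(s,s')$ be the operator with kernel $g_k(\vec c_i-\vec c_j+s\omega-s'\omega')$, where $\omega,\omega'\in S^2$. Separation of variables gives

$$\Pi_l\mathbf Q^{ij}(s,s')\Pi_{l'}=s^l\hat j_l(ks)\;s'^{\,l'}\hat j_{l'}(ks')\;\Gamma^{ij}_{ll'}(k),$$

which defines the entire functions $\Gamma^{ij}_{ll'}$. We put $\Gamma^{ii}=0$. On a single sphere, the kernel $g_k(a\omega-a\omega')$ has the eigenvalues $\hat j_l(ka)\hat h_l(ka)/((2l+1)a)$. Hence, up to a diagonal rescaling and the choice of bases, the matrix of Ref. [1] is

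$$\mathbf M=\mathbf 1+t\,\Gamma,\qquad t_l=(2l+1)\,a^{2l+1}\,\frac{\hat j_l(ka)}{\hat h_l(ka)}. \tag{5}$$

Determinants are limits of finite sections, so they are unaffected by diagonal rescalings.

For complex $|s|,|s'|\le1/\lambda$, the continued distance in the kernel differs from $R_{ij}$ by at most $5/\lambda$. Since $\Gamma^{ij}_{ll'}$ is the Taylor coefficient of $s^ls'^{\,l'}$, Cauchy's inequality yields

$$\|\Gamma^{ij}_{ll'}(k)\|\le C\lambda^{l+l'}\exp\big(-R_{ij}\,\mathrm{Im}\,k+5|k|/\lambda\big). \tag{6}$$

We shall replace the radius $a$ in (5) by a complex variable $b$. Given a scale $r\ge\lambda^4$, put $L=\lceil r/\lambda^2\rceil$ and

$$F(k,b)=\mathrm{Det}\,\mathbf M(k;b)\prod_{l<L}\hat h_l(kb)^{N(2l+1)},\qquad |k|\le\lambda r,\quad a^2\le|b|\le a^{1/2}. \tag{7}$$

In this domain $|kb|\le r/\lambda^3\le L/\lambda$, so the $\hat h_l$ with $l\ge L$ do not vanish. Thus $F$ is holomorphic. For positive $b$, its zeros are exactly the resonances, by (3).

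For $b\in[a,2a]$ and $k=i\sigma$ with $\sigma\ge0$, summing (6) over the blocks gives the trace-norm bound

$$\|\mathbf W_+\|_1\le Ca\,e^{-c\sigma},\qquad \mathbf W_+:=t(i\sigma)^{1/2}\,\Gamma(i\sigma)\,t(i\sigma)^{1/2}. \tag{8}$$

Consequently

$$F(0,b)=1+O(a),\qquad \ln F(i\sigma,b)=O(r^3/\lambda^3)\quad(0\le\sigma\le\lambda r). \tag{9}$$

## 3 Number of Resonances and the Link to the Semiclassical Zeta Function

We state the results in Sec. 3.1 and compare them with periodic-orbit theory in Sec. 3.2. The proofs follow in Sec. 4.

### 3.1 Counting Laws

**Theorem 1 (arbitrary centers).**

1. For every small $a$ and all $r\ge\lambda^4$,
$$\tilde n(r)\le(1+C\delta)\,\frac{Vr^3}{6\pi\lambda^2}.$$
In particular $n(r)\le Cr^3/\lambda^2$.
2. For almost every small $a$, $\ \liminf_{r\to\infty}n(r)/r^3\ge c/\lambda^2$.
3. For every small $a$ and all large $r$, at least $(1-C\delta)\,r^2/(4\lambda^2)$ resonances lie on the segment from $0$ to $-ir$.

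**Theorem 2 (paired centers, every radius).** If (2) holds, then for every small $a$ and all $r\ge3\lambda^4$,

$$c\,\frac{r^3}{\lambda^2}\le n(r)\le C\,\frac{r^3}{\lambda^2}.$$

Let $\langle\cdot\rangle$ denote the average over radii $b\in[a,2a]$, and put $U(z)=V\,y(z)^3/12$.

**Theorem 3 (paired centers, all complex wave numbers).** Suppose (2) holds, and let $\Omega\subset\mathbb C$ be a bounded set whose boundary has zero area. Then, as $a\to0$ and uniformly in $r\ge\lambda^4$,

$$\Big\langle\int_\Omega\Big|\frac{\lambda^2}{r^3}\ln|\mathrm{Det}\,\mathbf M(rz;b)|-U(z)\Big|\,d^2z\Big\rangle\to0, \tag{10}$$

$$\Big\langle\Big|\frac{\lambda^2}{r^3}\,\#\{\text{resonances in }r\Omega\}-\frac V{4\pi}\int_\Omega y(z)\,d^2z\Big|\Big\rangle\to0. \tag{11}$$

The resonances therefore fill the lower half-plane with density $V|\mathrm{Im}\,k|/(4\pi\lambda^2)$. Taking for $\Omega$ the unit disk gives $n(r)\sim Vr^3/(6\pi\lambda^2)$ in the mean, so the constant in Theorem 1.1 is sharp for paired centers.

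The $N$ isolated spheres together have only $O(a^3r^3)$ resonances. Multiple scattering thus produces almost all of them.

### 3.2 Connection to the Gutzwiller–Voros Zeta Function

For two spheres put $d=1-2a$ and $\Lambda=(1-a+\sqrt{1-2a})/a$. Multiplying the two parity factors of the zeta function in Ref. [1], and collecting the transverse modes with $|m|+2n=j$, gives

$$Z_{GV}(k)=\prod_{j\ge0}\big(1-e^{2ikd}\Lambda^{-2(j+1)}\big)^{j+1}.$$

Its zeros are $k=(\pi p-i(j+1)\ln\Lambda)/d$ with $p\in\mathbb Z$, of multiplicity $j+1$. Their density is $d^3|\mathrm{Im}\,k|/(\pi\ln^2\Lambda)$, so

$$n_{GV}(r)\sim\tilde n_{GV}(r)\sim\frac{2d^3r^3}{3\pi\ln^2\Lambda},\qquad\ln\Lambda=\lambda+O(1).$$

Two spheres are paired, with $V=2$. Theorems 1 and 3 therefore imply the following.

**Corollary.** For two spheres and every small $a$,

$$\limsup_{r\to\infty}\frac{\tilde n(r)}{\tilde n_{GV}(r)}\le\frac12+C\delta .$$

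In the mean over the radius, $n(r)/n_{GV}(r)\to\frac12$ as $a\to0$, uniformly in $r\ge\lambda^4$.

The logarithms differ by the same factor. To leading order $\ln|Z_{GV}|$ is $y^3/(3\lambda^2)$, whereas (10) gives $y^3/(6\lambda^2)$. If the link of Ref. [1] is to hold at all complex $k$, the diffractional terms must therefore cancel half of the logarithm of the geometrical term.

The proof suggests the reason. Periodic-orbit theory damps the mode $(m,n)$ by roughly $a^{|m|+2n}$. Deep in the complex plane, the damping is that of a multipole, $a^{2l}$ with $l=|m|+n$. Each unit of azimuthal angular momentum is then twice as costly.

## 4 Justification of the Counting Laws

We prove an upper bound at all complex $k$ in Sec. 4.1 and a matching lower bound on the negative imaginary axis in Sec. 4.2. These give Theorems 1 and 2 in Sec. 4.3. In Sec. 4.4 the lower bound is carried into the complex plane. The facts on subharmonic functions that we use are listed in Appendix B.

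We repeatedly need the following sum. For $\alpha\ge0$ and $\mu\ge1$, comparison with an integral gives

$$\sum_l(2l+1)(\alpha-2\mu l)_+=\frac{\alpha^3}{12\mu^2}+O\big((1+\alpha)^2\big). \tag{12}$$

The same formula holds with $u_+$ replaced by $\ln(1+e^u)$, since the difference is at most $e^{-|u|}$.

### 4.1 The Upper Bound

**(a)** *Fix $K$. In the domain of (7), with $|k|\le Kr$ and $\mu=\ln(1/|b|)$,*

$$\ln|F(k,b)|\le\frac{V\,y(k)^3}{12\mu^2}+C_K\,\frac{\delta\,r^3}{\lambda^2}. \tag{13}$$

Write $F=\mathrm{Det}(\mathbf H+\tau\Gamma)$. Here $\mathbf H$ is diagonal, with entries $H_l=\hat h_l(kb)$ for $l<L$ and $H_l=1$ otherwise, and $\tau=\mathbf Ht$. By (4),

$$|\tau_l|\le(2l+1)|b|^{2l+1}e^{6|kb|}.$$

After conjugation by $\mathrm{diag}(|b|^l)$, the blocks of $\tau\Gamma$ have norm at most

$$C|b|\,(2l+1)\,(\lambda|b|)^{l+l'}\exp\big(y(Y_i+Y_j)/2+C|k|/\lambda\big),$$

where the $Y_j$ minimize (1). Define a diagonal matrix $\mathbf w$ by

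$$w_{jl}^2=e^{\,yY_j+C|k|/\lambda}\,(8\lambda|b|)^{2l}.$$

The conjugated matrix is then $\mathbf H+\mathbf{wBw}$. The blocks of $\mathbf B$ have norm at most $C|b|\,2^{-l-l'}$, so $\|\mathbf B\|\le1$.

Put $\eta_l=e^{3|kb|}$ for $l<L$ and $\eta_l=1$ otherwise. By the Cauchy–Schwarz inequality,

$$(\eta+\mathbf w^2)^{-1/2}(\mathbf H+\mathbf{wBw})(\eta+\mathbf w^2)^{-1/2}$$

is a contraction. Hence $|F|\le\prod_{j,l}(\eta_l+w_{jl}^2)^{2l+1}$, and

$$\ln|F|\le3NL^2|kb|+\sum_{j,l}(2l+1)\ln(1+w_{jl}^2).$$

The first term is $O(r^3/\lambda^7)$. To the second we apply (12), with $\mu-\ln(8\lambda)$ in place of $\mu$. This gives (13).

### 4.2 The Negative Imaginary Axis

Let $k=-i\sigma$ with $\sigma\ge\lambda^3$, and put $x=\sigma a$.

**(b)** *Reduction to a self-adjoint operator.* Define the positive diagonal operator $\mathbf D$ by

$$D_l=\frac{(2l+1)!!\,(2l-1)!!}{2x^{2l+1}}\,\frac{\hat h_l(ix)}{\hat j_l(ix)}.$$

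The function $xD_l$ decreases with $x$. Using $(l/e)^{2l}\le(2l+1)!!(2l-1)!!\le(2l+1)^{2l+1}$ and the bounds of Sec. 2.2, we find

$$|\ln D_l-2\lambda l|\le C\sigma\delta\quad(l\le\sigma/\lambda),\qquad D_l\ge e^{\sigma+l}\quad(l>\sigma/\lambda). \tag{14}$$

The relation $h^{(1)}_l+h_l^{(2)}=2j_l$ gives $\hat h_l(-ix)=\hat h_l(ix)\big(1+(-1)^l/D_l\big)$. With $\kappa_l^2=((2l+1)!!)^2/(2\sigma^{2l+1})$, it follows that

$$t_l(i\sigma)=\frac{\kappa_l^2}{D_l},\qquad t_l(-i\sigma)=\frac{\kappa_l^2}{D_l+(-1)^l}.$$

Let $\mathbf A$ be the antipodal map on $L^2(S^2)$, which equals $(-1)^l$ on the range of $\Pi_l$. Let $\mathbf E^{ij}$ be multiplication by $e^{\sigma(\vec c_i-\vec c_j)\cdot\nu}$, $\nu\in S^2$. The Green's functions satisfy

$$g_{-i\sigma}(\vec x)-g_{i\sigma}(\vec x)=\frac{\sigma}{8\pi^2}\int_{S^2}e^{\sigma\vec x\cdot\nu}\,d\nu .$$

The kernel $e^{\sigma s\,\omega\cdot\nu}$ has the eigenvalues $4\pi(\sigma s)^l\hat j_l(i\sigma s)/(2l+1)!!$. Therefore

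$$\kappa\,\big(\Gamma^{ij}(-i\sigma)-\Gamma^{ij}(i\sigma)\big)\,\kappa=\mathbf E^{ij}\mathbf A\qquad(i\ne j).$$

We define

$$\mathbf X=\mathbf D^{-1/2}\big(\mathbf E^{ij}\mathbf A\big)_{i,j=1}^N\mathbf D^{-1/2}+\mathbf W_+, \tag{15}$$

including the diagonal blocks, where $\mathbf E^{ii}=\mathbf 1$. This operator is self-adjoint and trace class. Its matrix has the form $\mathbf D^{-1/2}\mathbf G\mathbf D^{-1/2}$, with $\mathbf G$ independent of the radius. The identities above give

$$\mathrm{Det}(\mathbf 1+\mathbf X)=\mathrm{Det}\,\mathbf M(-i\sigma)\prod_l\big(1+(-1)^l/D_l\big)^{N(2l+1)}.$$

Thus $F(-i\sigma,a)$ differs from $\mathrm{Det}(\mathbf 1+\mathbf X)$ by the factors $\hat h_l(ix)$ with $l<L$ and $(1+(-1)^l/D_l)^{-1}$ with $l\ge L$. For $l\ge L\ge\lambda x$ we have $D_l\ge4^l$. So the two functions have the same zeros, and

$$\ln|F(-i\sigma,a)|=\ln|\mathrm{Det}(\mathbf 1+\mathbf X)|+O(r^3/\lambda^3)\qquad(\sigma\le\lambda r). \tag{16}$$

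By (8) and (14), $\mathbf X$ is an operator of rank $O(\sigma^2)$ plus one of trace norm $O(1)$. Its eigenvalues $\xi_m$ therefore satisfy

$$\sum_m\min(1,|\xi_m|)\le C\sigma^2. \tag{17}$$

Suppose that no eigenvalue lies within $\sigma^{-4}$ of $-1$. Then $|1+\xi|\ge c\sigma^{-4}(1+|\xi|)$ for $|\xi|\ge\frac12$, and $|1+\xi|\ge e^{-3|\xi|}(1+|\xi|)$ otherwise. Hence

$$\ln|\mathrm{Det}(\mathbf 1+\mathbf X)|\ge\ln\mathrm{Det}(\mathbf 1+|\mathbf X|)-C\sigma^2\ln\sigma. \tag{18}$$

The same reasoning applies to the pair operators introduced below.

**(c)** *Let $\mathbf E=\mathbf E^{ij}$ and $Y=R_{ij}$, with $i\neq j$. Then, as quadratic forms,*

$$\mathbf D+\mathbf E\ge e^{\sigma Y-C\sigma\delta}. \tag{19}$$

Let $f_0$ be a spherical polynomial of degree at most $q=\sigma/\lambda$, with maximum modulus $M_0$. Consider the cap of angular radius $\lambda^{-1/2}$ around the direction of $\vec c_i-\vec c_j$. We use two standard facts about a trigonometric polynomial of degree at most $q$ [14]:

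- Its maximum is at most $(C/\epsilon)^{2q}$ times its maximum on any arc of length $\epsilon$.
- Its derivative is bounded by $q$ times its maximum.

Apply the first fact to the great circle through the center of the cap and a maximum point of $|f_0|$. It gives a point within $\lambda^{-1/2}/2$ of the center where $|f_0|\ge M_0(C\lambda)^{-q}$. By the second fact, $|f_0|$ keeps half this value on a surrounding disk of radius $(C\lambda)^{-q}/2q$. On the cap, $\mathbf E\ge e^{\sigma Y-\sigma/\lambda}$. Writing $\mathbf E[f]$ for the quadratic form, we obtain

$$\mathbf E[f_0]\ge e^{\sigma Y-C\sigma\delta}\|f_0\|^2.$$

Now split a general $f$ as $f_0+f_1$, where $f_1$ contains the angular momenta $l>q$. Then

$$\mathbf E[f]\ge\tfrac12\mathbf E[f_0]-e^{\sigma}\|f_1\|^2,\qquad \mathbf D[f]\ge e^{\sigma+1}\|f_1\|^2.$$

Adding these proves (19).

**(d)** *Let $p_1\ge p_2\ge\dots$ be the eigenvalues of $\mathbf P=\mathbf D^{-1/2}\mathbf E\mathbf D^{-1/2}\ge0$. Then*

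$$\ln\mathrm{Det}(\mathbf 1+\mathbf P)\ge(1-C\delta)\frac{(\sigma Y)^3}{12\lambda^2},\qquad\#\{p_m>1\}\ge(1-C\delta)\frac{(\sigma Y)^2}{4\lambda^2}. \tag{20}$$

Indeed, (19) says that $\mathbf 1+\mathbf P\ge e^{\sigma Y-C\sigma\delta}\mathbf D^{-1}$. Both bounds follow from the min–max principle, (14) and (12).

**(e)** Call $\sigma$ *regular* if, for every pair of centers, no $p_m$ lies within $\sigma^{-4}$ of $1$. *Every unit interval in $[\lambda^3,\infty)$ contains regular points.*

Let $0\le h\le1$. Treating the regions $(\vec c_i-\vec c_j)\cdot\nu\gtrless Y/2$ separately gives the pointwise inequality

$$\mathbf E(\sigma+h)\ge e^{hY/2}\,\mathbf E(\sigma)-Ch\,e^{\sigma Y/2}.$$

By (19), $e^{\sigma Y/2}\le e^{-c\sigma}(\mathbf D+\mathbf E)(\sigma)$. Moreover $\mathbf D(\sigma+h)\le\mathbf D(\sigma)$. The max–min principle for the quotient $\mathbf E[f]/\mathbf D[f]$ now gives

$$p_m(\sigma+h)\ge(1+ch)\,p_m(\sigma)\qquad\text{whenever }p_m(\sigma)\ge\tfrac12 .$$

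Within a unit interval, each $p_m$ therefore excludes a set of length $O(\sigma^{-4})$. By (17), only $O(\sigma^2)$ of them reach $\frac12$. The excluded set has length $O(\sigma^{-2})<1$.

**(f)** *For paired centers and regular $\sigma$,*

$$\ln|\mathrm{Det}(\mathbf 1+\mathbf X)|\ge(1-C\delta)\,\frac{V\sigma^3}{12\lambda^2}. \tag{21}$$

*Moreover, the number of eigenvalues of $\mathbf X$ below $-1$ is the sum over the pairs of $\#\{p_m>1\}$.*

Let $\mathbf X_0$ keep only the blocks $(i,i')$ of the first term in (15), and put $\mathbf X_1=\mathbf X-\mathbf X_0$. On each pair, conjugation by $\mathrm{diag}(\mathbf 1,\mathbf A)$ turns $\mathbf X_0$ into

$$\begin{pmatrix}0&\mathbf P\\ \mathbf P&0\end{pmatrix}.$$

Its eigenvalues are thus $\pm p_m$. Also $|\mathbf X_0|=\bigoplus_i\mathbf P_i$, where $\mathbf P_i=\mathbf D^{-1/2}\mathbf E^{ii'}\mathbf D^{-1/2}$. By (18) and (20), the bound (21) holds for $\mathbf X_0$. Regularity also gives

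$$|\mathbf 1+\mathbf X_0|\ge\tfrac13\sigma^{-4}(\mathbf 1+|\mathbf X_0|).$$

The operator $\mathbf X_1$ is exponentially large, but it is small relative to $\mathbf X_0$. To see this, put $\mathbf B_i=\mathbf D^{-1/2}(\mathbf 1+\mathbf P_i)^{-1/2}$. By (14) and (19), its Hilbert–Schmidt norm satisfies

$$\|\mathbf B_i\|_2^2=\mathrm{tr}\,(\mathbf D+\mathbf E^{ii'})^{-1}\le2\,\mathrm{tr}\,\big(\mathbf D+e^{\sigma Y_i-C\sigma\delta}\big)^{-1}\le C\sigma^2e^{-\sigma Y_i+C\sigma\delta}.$$

For $j\ne i'$, including $j=i$, the strict inequality (2) then yields

$$\|\mathbf B_i^\dagger\,\mathbf E^{ij}\mathbf A\,\mathbf B_j\|_1\le C\sigma^2\exp\Big(\sigma R_{ij}-\frac{\sigma(Y_i+Y_j)}2+C\sigma\delta\Big)\le e^{-c\sigma}.$$

Together with (8), this shows that

$$\mathbf Z=|\mathbf 1+\mathbf X_0|^{-1/2}\,\mathbf X_1\,|\mathbf 1+\mathbf X_0|^{-1/2}$$

has trace norm $O(\sigma^4e^{-c\sigma})$. Finally,

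$$\mathbf 1+\mathbf X=|\mathbf 1+\mathbf X_0|^{1/2}\big(\mathrm{sgn}(\mathbf 1+\mathbf X_0)+\mathbf Z\big)|\mathbf 1+\mathbf X_0|^{1/2}.$$

So $\mathbf 1+\mathbf X$ and $\mathbf 1+\mathbf X_0$ have the same number of negative eigenvalues, and their determinants agree up to a factor $1+o(1)$. This proves (f).

### 4.3 From the Determinant to Its Zeros

We use the rescaled function

$$u(z,b)=\lambda^2r^{-3}\ln|F(rz,b)|.$$

The measure $\Delta_zu/2\pi$ is $\lambda^2r^{-3}$ times the counting measure of the rescaled resonances.

**(g)** *For arbitrary centers, if $\sigma\ge\lambda^4$ and $\ln|\mathrm{Det}(\mathbf 1+\mathbf X)|\ge\sigma^3/(10\lambda^2)$, then $n(2\sigma)\ge c\sigma^3/\lambda^2$.*

Take $r=2\sigma$. If the claim were false, there would be a sequence with $a\to0$ along which the mass of $\Delta u(\cdot,a)$ in the unit disk tends to zero. By (13) we have $u\le U+o(1)$, and by (9) we have $u(i/2,a)\to0$.

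A subsequence therefore converges to a harmonic function $u_\infty$ in the disk. It satisfies $u_\infty\le0$ in the upper half-disk and $u_\infty(i/2)\ge0$. Hence $u_\infty\equiv0$. But (16) and Hartogs' lemma give $u_\infty(-i/2)\ge1/80$, a contradiction.

*Proof of Theorem 1.1.* Jensen's formula, with (9) and (13), gives

$$\frac{\tilde n(r)}3\le\frac{Vr^3}{12\lambda^2}\cdot\frac1{2\pi}\int_0^\pi\sin^3\theta\,d\theta+\frac{C\delta r^3}{\lambda^2}=\frac{Vr^3}{18\pi\lambda^2}+\frac{C\delta r^3}{\lambda^2}.$$

The bound on $n$ follows from $n(r)\le\tilde n(er)/3$. ∎

*Proof of Theorem 2.* Choose a regular $\sigma\in[r/2-1,\,r/2]$ and apply (21) and (g), using $V\ge2$. The upper bound is Theorem 1.1. ∎

*Proof of Theorem 1.2.* Let $\mathbf X'$ be the compression of $\mathbf X$ to two spheres at distance $R=1$. It is the operator (15) of that two-sphere system, which is paired.

Fix $a$, and choose regular points $\sigma_s\in[2^s,2^s+1]$ for all large integers $s$. We vary the radius over $b\in[a,2a]$. Only $\mathbf D$ depends on $b$, and $b\,\mathbf D(b)$ decreases. By the min–max principle, the ordered positive and the ordered negative eigenvalues of $\mathbf X$ satisfy

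$$|\xi_m(b')|\ge\frac{b'}b\,|\xi_m(b)|\qquad(b'\ge b).$$

This has two consequences at $\sigma=\sigma_s$.

First, compression does not increase singular values, so (21) gives

$$\ln\mathrm{Det}(\mathbf 1+|\mathbf X(b)|)\ge\ln\mathrm{Det}(\mathbf 1+|\mathbf X'(a)|)\ge\frac{\sigma_s^3}{7\lambda^2}.$$

Second, by (17), the radii for which some eigenvalue lies within $\sigma_s^{-4}$ of $-1$ form a set of measure $O(a\sigma_s^{-2})$.

These measures are summable. For almost every $b$, inequality (18) therefore holds for all large $s$. Then (g), applied at the radius $b$, gives $n(2\sigma_s)\ge c\sigma_s^3/\lambda^2$. Monotonicity of $n$ extends the bound to all large $r$. Countably many intervals $[a,2a]$ cover all small radii. ∎

*Proof of Theorem 1.3.* The operator $\mathbf X$ has at least as many eigenvalues below $-1$ as its compression $\mathbf X'$. For regular $\sigma\in[r-1,r]$, this number is at least $(1-C\delta)\sigma^2/(4\lambda^2)$, by (f) and (20). At $\sigma=\lambda^3$ it is finite. Eigenvalues cross $-1$ only at zeros of $\mathrm{Det}(\mathbf 1+\mathbf X)$, and the order of such a zero is at least the dimension of the kernel. These zeros are resonances. ∎

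### 4.4 Continuation to All Complex Wave Numbers

We now prove Theorem 3. The bound (13) is not harmonic in $k$, so its sharpness on the imaginary axis does not by itself extend to other directions. It does become harmonic on curves along which $k$ and $\ln b$ vary in proportion.

Consider any sequence with $a\to0$ and $r\ge\lambda^4$. Fix $s,T>0$, on which the constants may now depend. By (e), choose $s'\to s$ such that $\sigma=rs'$ is regular.

**(h)** *Continuation along a complex curve.* On the rectangle $\frac12<\mathrm{Re}\,\zeta<2$, $|\mathrm{Im}\,\zeta|<T+1$, put

$$\phi(\zeta)=\frac{Vs'^3}{12}\,\mathrm{Re}\,\zeta+C\delta-u(-is'\zeta,\;a^\zeta).$$

On this curve $y(k)=rs'\,\mathrm{Re}\,\zeta$ and $\mu=\lambda\,\mathrm{Re}\,\zeta$. So (13) shows that $\phi\ge0$ for a suitable $C$. The function $\phi$ is superharmonic, and (16) and (21) give $\phi(1)=O(\delta)$. The Harnack inequality (B2) yields

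$$\int_{-T}^T\phi(1+i\theta)\,d\theta=O(\delta). \tag{22}$$

**(i)** *Return to real radii.* The point $\zeta=1+i\theta$ corresponds to $z_\theta=s'(\theta-i)$ and to a complex radius of modulus $a$. For fixed $\theta$, the function

$$\psi(b)=U(z_\theta)+C\delta-u(z_\theta,b)$$

is superharmonic on the annulus $a/2<|b|<4a$. It is nonnegative there by (13). After rescaling the annulus by $a$, (B2) gives

$$\langle\psi\rangle\le C\,\psi(a^{1+i\theta})\le C\,\phi(1+i\theta)+O(\delta).$$

Put $\bar u(z)=\langle u(z,\cdot)\rangle$. Then (22) implies

$$\int_{-T}^T|\bar u(z_\theta)-U(z_\theta)|\,d\theta=O(\delta). \tag{23}$$

**(j)** *Identification of the limit.* The functions $\bar u$ are subharmonic. They satisfy $\bar u\le U+o(1)$ locally uniformly, and $\bar u(i)\to0$ by (9). Let $u_\infty\le U$ be any $L^1_{\rm loc}$ limit.

Since $s$ and $T$ are arbitrary, (23) shows that each $z$ in the lower half-plane is a limit of points at which $\bar u\to U(z)$. Hartogs' lemma gives $u_\infty(z)\ge U(z)$, so equality holds there. In the upper half-plane, $u_\infty\le0$ and $u_\infty(i)\ge0$, so $u_\infty=0$. Hence $\bar u\to U$ in $L^1_{\rm loc}$.

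The bound $u\le U+o(1)$ holds for each $b$ separately. It follows that on every disk

$$\big\langle\,\|u(\cdot,b)-U\|_{L^1}\big\rangle\to0. \tag{24}$$

Each function $\ln|\hat h_l(rzb)|$ is subharmonic, vanishes at $z=0$, and is at most $3rb|z|$. Its $L^1$ norm on a fixed disk is thus $O(rb)$. The extra factors in (7) therefore contribute only $O(\lambda^2r^{-3}L^2rb)=o(1)$ to (24). This proves (10).

Finally, $\Delta U/2\pi=Vy/4\pi$. Applying the Laplacian to (24) gives (11) for smooth test functions. Approximating the indicator function of $\Omega$ from above and below completes the proof. ∎

## 5 Examples

In this section we restore the length $R$, so that $\lambda=\ln(R/a)$.

**Two spheres.** Here $V=2R^3$, and in the mean $n(r)\sim(Rr)^3/(3\pi\lambda^2)$. By (12), the leading growth in (10) is reproduced by the product

$$\prod_l\big(1-e^{2ikR}(a/R)^{4l+2}\big)^{2l+1}.$$

At this level of accuracy it replaces $Z_{GV}$ deep in the complex plane.

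**Antipodal configurations.** Suppose the centers form antipodal pairs on a sphere of diameter $R$, as for a square, an octahedron or a cube. Then (2) holds and $V=NR^3$. Condition (2) survives all small displacements of the centers. For every even $N\geq4$, Theorem 2 therefore provides an open set of configurations, including ones without any symmetry, that have the maximal order $r^3$ for every small radius.

**Three and four spheres.** The equilateral triangle and the regular tetrahedron of Ref. [1] have $V=3R^3$ and $V=4R^3$. They are not paired. Theorem 1 gives the exact order $(Rr)^3/\lambda^2$ for almost every small radius, but not the constant.

## 6 Conclusions

We have supplemented the determinant formula of Ref. [1] by a count of its zeros in the whole complex plane. Dilute $N$-sphere systems have on the order of $(Rr)^3/\ln^2(R/a)$ resonances with $|k|<r$. For paired centers this holds for every small radius, and the leading constant is fixed by the distances within the pairs. For two spheres, the Gutzwiller–Voros zeta function overcounts the resonances by a factor of two in the dilute limit.

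The results have the following limits.

- The threshold for $a/R$ is not explicit, so nothing is claimed for the ratio $R/a=6$ used in Ref. [1].
- The exact constant is proved in the mean over the radius. For an individual radius we have the sharp upper bound and a lower bound of the same order.
- For centers that are not paired, the cubic lower bound may fail on a null set of radii, and we do not know whether $V$ is the right constant.
- The results neither prove nor contradict the conjectured asymptotics of individual cumulants at bounded $\mathrm{Im}\,k$.

## Appendix A: Estimates for the Bessel Functions

Poisson's integral represents $\hat j_l(x)$ as the average of $\cos(xt)$ over $[-1,1]$ with weight $(1-t^2)^l$. This gives all the statements about $\hat j_l$.

Next, $\hat h_l(iz)=e^{-z}\theta_l(z)$. Here $\theta_l$ is the reverse Bessel polynomial of degree $l$, normalized by $\theta_l(0)=1$. It has positive coefficients and satisfies

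$$z\theta_l''-2(z+l)\theta_l'+2l\theta_l=0.$$

Its zeros $z_j$ are therefore simple. For a zero $z_1$ of least modulus, the equation gives

$$z_1+l=\sum_{j\ne1}\frac{z_1}{z_1-z_j}.$$

Each term on the right has real part at most $\frac12$. Hence $|z_j|\ge(l+1)/2$ for all $j$, a known bound [15].

From $\theta_l=\prod_j(1-z/z_j)$ we get $|\theta_l(z)|\le e^{2|z|}$ for all $z$, and $|\theta_l(z)|\ge e^{-4|z|}$ for $|z|\le(l+1)/4$. This proves (4).

For $x>0$, positivity of the coefficients gives $\hat h_l(ix)\ge e^{-x}$. Monotonicity follows from $(x^\nu K_\nu)'=-x^\nu K_{\nu-1}$ with $\nu=l+\frac12$.

## Appendix B: Facts on Subharmonic Functions

**(B1)** Consider a sequence of subharmonic functions on a domain that is locally uniformly bounded above and is bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along it, $\limsup v_n(z_n)\le v(z)$ whenever $z_n\to z$ (Hartogs' lemma). See Ref. [13], Theorem 4.1.9.

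**(B2)** Let $\phi\ge0$ be superharmonic on a domain containing a compact segment $I$ and a compact set $K$. Then

$$\int_I\phi\le C\inf_K\phi,$$

where $C$ depends only on the three sets.

Indeed, chaining the mean-value inequality bounds the local $L^1$ norms of $\phi$ by $C\inf_K\phi$. These norms control the Riesz measure and the harmonic part of $\phi$ near $I$. The claim follows because the logarithmic kernel is uniformly integrable along $I$.
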